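\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact cancellation of tunnelling escape of a spin-orbit coupled Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have shown that Raman spin-orbit (SO) coupling almost stops a non-interacting Bose-Einstein condensate from tunnelling out of a trap. We prove that it can stop the escape exactly, and that this remains true with repulsive interaction. The trap is an arbitrary one-dimensional well with a single finite barrier, and the interaction may have any strength for which the Thomas-Fermi cloud fits below the barrier top. At large Rabi frequency $\Omega$, the Gross-Pitaevskii equations then have localized stationary states inside the continuum, at special values of the SO strength $k$. Their number grows at least like $\Omega^{1/4}$. The special values become dense in the window $0<\Omega-k^2<\sqrt{2\Omega D}$, where $D$ is the height of the barrier above the Thomas-Fermi chemical potential. With the lasers fixed, such states occur at special atom numbers. For a non-interacting condensate in a suddenly opened harmonic trap, the escaped fraction at the special couplings stays exponentially small for all time. Outside the window almost all atoms eventually leave.
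\end{abstract}

\section{Introduction}

A Bose-Einstein condensate (BEC) held behind a finite barrier loses atoms by quantum tunnelling \cite{Carr,Potnis}. Attractive interaction can end the loss by pulling the chemical potential below the continuum \cite{Moiseyev}. Repulsion raises the chemical potential instead. A repulsive condensate can therefore stay in such a trap as a stationary state only if it forms a bound state in the continuum (BIC) \cite{Hsu}.

Interference offers a way to produce such states. When the dispersion has a quartic term, two evanescent waves under a barrier can decay at the same rate with opposite phases. WKB and numerical studies of Zener tunnelling found that the transmission then has zeros \cite{NL,Johri}, and localized modes at these zeros were noted in \cite{Zener}. Exact absence of tunnelling has been proved for specially constructed magnetic double wells \cite{FSW,Buck}, and examples of embedded eigenvalues are known for fourth-order operators \cite{Papa}.

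Raman SO coupling \cite{Lin} makes the atomic dispersion quartic at the boundary of the single minimum phase \cite{Li}. Qin \cite{Qin} simulated the escape of such a condensate from a suddenly opened trap. Without interaction the loss nearly disappeared near that boundary, over the simulated time, but with interaction it remained large. Exact BICs of SO coupled atoms were found by Kartashov, Konotop and Torner \cite{KKT}. They prescribed a wave function and computed a spin-dependent potential that supports it, in both the linear and the nonlinear case. They also showed numerically that retuning the coupling restores a linear BIC after this potential is perturbed. Rao et al.\ \cite{Rao} gave a criterion for a BIC in terms of Fourier components of the unknown solution.

These works do not establish that the escape from a \emph{given} trap can be cancelled exactly, even for a single atom. We prove that it can, for every spin-independent single-barrier trap and without assuming weak interaction. The interference mechanism is that of \cite{NL,Johri}. What is new is the proof that it yields exact solutions of the full nonlinear two-component equations, together with a lower bound on their number and the range of couplings in which they occur.

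Section \ref{sec:model} sets up the model and rewrites it as a real first-order system. Section \ref{sec:results} states and proves the results, and section \ref{sec:summary} summarizes them and their limits.

\section{Model}\label{sec:model}

We use the equations of \cite{Qin}, in units where $\hbar$, the atomic mass and the trap frequency equal one:
\begin{align}
i\partial_t\psi_\downarrow&=\left[\tfrac12(p+k)^2+V+g_0|\psi_\downarrow|^2+g_1|\psi_\uparrow|^2\right]\psi_\downarrow+\Omega\psi_\uparrow,\label{gp1}\\
i\partial_t\psi_\uparrow&=\left[\tfrac12(p-k)^2+V+g_1|\psi_\downarrow|^2+g_0|\psi_\uparrow|^2\right]\psi_\uparrow+\Omega\psi_\downarrow .\label{gp2}
\end{align}
Here $p=-i\partial_x$, and $k$ is the SO strength, called $p_c$ in \cite{Qin}. The density $\rho=|\psi_\downarrow|^2+|\psi_\uparrow|^2$ has integral one, so $g=(g_0+g_1)/2\ge0$ is proportional to the atom number.

We assume that $V$ decreases strictly from $+\infty$ to $0$ on $(-\infty,0]$, increases strictly to $V_0$ on $[0,x_c]$, and decreases strictly to $0$ on $[x_c,\infty)$. We also assume that it is Lipschitz and integrable on every right half-line. The trap of \cite{Qin}, a parabola matched to a Gaussian barrier, is an example.

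The Thomas-Fermi (TF) chemical potential $E_g$ and mean field $S$ are defined by
\begin{equation}
S(x)=(E_g-V(x))_+\,\mathbf 1_{x<x_c},\qquad \int S\,dx=g,
\end{equation}
where $t_+=\max(t,0)$, and $E_g=0$ for $g=0$. The cloud lies below the barrier top exactly when
\begin{equation}
g<g_c=\int_{-\infty}^{x_c}(V_0-V)_+\,dx .
\end{equation}

We measure the distance from the transition point $k^2=\Omega$ by a parameter $a$, and put
\begin{equation}
h=(8\Omega)^{-1/4},\quad \varepsilon=2h^2,\quad a=\frac{\Omega-k^2}{\sqrt{2\Omega}},\quad \gamma=\frac{k}{\sqrt\Omega}=\sqrt{1-2a\varepsilon}.
\end{equation}
All energies are counted from $k^2/2-\Omega$. The free bands are then $p^2/2+\Omega\pm\sqrt{\Omega^2+k^2p^2}$. For large $\Omega$ the lower one is close to $(hp)^4+2a(hp)^2$, so $h$ acts as a small Planck constant although the trap is fixed. The continuum starts at $E_{\min}=0$ for $a\ge0$, and at $E_{\min}=-a^2/\gamma^2$ for $a<0$.

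By a \emph{trapped state} we mean a normalized, finite-energy stationary solution with $|\psi_\uparrow|=|\psi_\downarrow|$ and chemical potential $E>0$. It is a BIC and loses no atoms. Write its spatial part as
\begin{equation}
\psi_\uparrow=\frac{u-i\sqrt\varepsilon\,\theta}{\sqrt2},\qquad
\psi_\downarrow=-\frac{u+i\sqrt\varepsilon\,\theta}{\sqrt2},\qquad \rho=|u|^2+\varepsilon|\theta|^2 .
\end{equation}
Let a dot denote $d/dy$, where $y=x/h$, and let $U=V+g\rho-E$. Substitution turns (\ref{gp1}) and (\ref{gp2}), with no approximation, into
\begin{equation}\label{sys}
\dot u=\gamma\theta+\varepsilon f,\qquad \dot\theta=m,\qquad \dot f=Uu,\qquad \dot m=-\gamma f+(2a+\varepsilon U)\theta .
\end{equation}
The first two equations define $f$ and $m$. Conversely, real solutions of (\ref{sys}) have $|\psi_\uparrow|=|\psi_\downarrow|$ and solve (\ref{gp1}) and (\ref{gp2}).

We write $X=(u,\theta)$, $P=(f,m)$ and $Y=(X,P)$. The kinetic energy, including the SO and Rabi terms, is
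\begin{equation}
T=\int\left(\varepsilon|f|^2+|m|^2+2a|\theta|^2\right)dx .
\end{equation}
For real solutions the quantity $J=X\cdot P$ obeys
\begin{equation}\label{J}
\dot J=\varepsilon f^2+m^2+2a\theta^2+U(u^2+\varepsilon\theta^2).
\end{equation}
A finite-energy solution has $J\to0$ along some sequence $x\to-\infty$. Hence, if it is nonzero and $a>0$,
\begin{equation}\label{wall}
U\ge0\ \text{on}\ (-\infty,x_1]\quad\Longrightarrow\quad J(x_1)\ge0 .
\end{equation}

We will also use Levinson's theorem \cite{CL}. If a constant matrix $A$ has distinct eigenvalues $\lambda_j$ with eigenvectors $v_j$, and $B$ is integrable at $+\infty$, then $\dot Y=(A+B)Y$ has a basis of solutions $e^{\lambda_jy}(v_j+o(1))$. For $0<E<2\Omega$ the free momenta form one real pair and one imaginary pair. So the solutions of (\ref{sys}) that are square integrable at $+\infty$ form a single line.

\section{Results}\label{sec:results}

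Without SO coupling there is no trapped state. Indeed, for $k=0$ both $u$ and $\theta$ solve scalar Schr\"odinger equations with the potential $V+g\rho$. Levinson's theorem excludes positive eigenvalues, and positivity of the potential excludes all others.

To see what the coupling changes, take $a>0$ and freeze (\ref{sys}) by setting $\varepsilon=0$, $\gamma=1$ and $U$ constant. The exponents satisfy $\lambda^4-2a\lambda^2+U=0$. Direct substitution gives two facts.

(A) If $U<a^2$, the exponent $-\kappa$, with $\kappa^2=a+\sqrt{a^2-U}$, is simple and has strictly the smallest real part. Its eigenvector, which we call the fast direction, satisfies
\begin{equation}\label{fast}
Y/u=(1,-\kappa,-U/\kappa,\kappa^2),\qquad J/u^2=-2a\kappa<0 .
\end{equation}

(B) If $U>0$, two exponents have negative real part and two have positive real part. Put $r=\sqrt U$ and $s=\sqrt{2a+2r}$. The decaying solutions fill the plane $P=R_*X$, on which $\dot X=MX$, where
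\begin{equation}\label{plane}
R_*=-\begin{pmatrix}rs&r\\ r&s\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\-r&-s\end{pmatrix}.
\end{equation}
The matrix $R_*$ is negative definite. For $U<a^2$ the plane contains the fast direction.

For $U>a^2$ the eigenvalues of $M$ have imaginary parts $\pm\sqrt{(r-a)/2}$, so $X$ rotates as it decays. If it leaves the barrier along the fast direction, nothing is radiated. This suggests that the relevant phase is $\Phi/h$, where
\begin{equation}
\Phi(a,g)=\frac1{\sqrt2}\int_0^\infty\left[\sqrt{(V-E_g)_+}-a\right]_+^{1/2}dx .
\end{equation}
Our main result makes the cancellation exact.

\begin{theorem}\label{main}
Let $(a(\tau),g(\tau))$, $0\le\tau\le1$, be a continuous path with $a>0$ and with either $g\equiv0$ or $0<g<g_c$. Let $\Phi_\tau$ be the phase along it, and let $\delta>0$. For all sufficiently large $\Omega$ and every integer $n$ with
\[
\Phi_0+\delta\le n\pi h\le\Phi_1-\delta,
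\]
there is a point of the path at which (\ref{gp1}) and (\ref{gp2}) have a trapped state. It decays exponentially outside the well and satisfies
\begin{equation}\label{claims}
|\Phi_\tau-n\pi h|\le\delta,\qquad |E-E_g|\le\delta,\qquad \sup_x|g\rho-S|\le Ch^{1/6},
\end{equation}
with $C$ independent of $\Omega$ and $n$. Different $n$ give different pairs of parameters and state.
\end{theorem}

The integer $n$ counts the nodes of $u$ under the barrier. For fixed $g<g_c$, the phase decreases strictly with $a$ until it vanishes at $a_c=\sqrt{V_0-E_g}$. Apply the theorem to subintervals of $(0,a_c)$. As $\Omega\to\infty$, the values of $a$ that carry trapped states become dense in this interval, which is the window
\begin{equation}\label{window}
0<\Omega-k^2<\sqrt{2\Omega\,(V_0-E_g)} .
\end{equation}
The number $\mathcal N$ of pairs of coupling and trapped state in the window, with states counted up to a phase factor, obeys
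\begin{equation}\label{count}
\liminf_{\Omega\to\infty}\frac{\mathcal N}{(8\Omega)^{1/4}}\ge\frac{\Phi(0,g)}{\pi}.
\end{equation}
One can also fix the lasers and vary $g$. The escape is then cancelled at special atom numbers, which become dense in the range $0<E_g<V_0-a^2$. An analogous effect at a special photon number has been discussed for Kerr resonators \cite{Rivera}.

The proof needs a standard adiabatic estimate (compare \cite{Coppel}). In case (A) we describe a line of solutions by $z=Y/u$. In case (B) we describe a plane of solutions $P=RX$ by $z=R$. Let $z_*(a,U)$ be the frozen value given by (\ref{fast}) or (\ref{plane}).

\begin{lemma}\label{track}
Let $K$ be a compact set of pairs $(a,U)$, all in case (A) or all in case (B). There are $c,C,\sigma>0$, depending only on $K$, such that the following holds for small $\eta$. Suppose that on an interval $I$
\[
(a,\hat U(y))\in K,\qquad |d\hat U/dy|\le\eta,\qquad |U-\hat U|\le\eta,\qquad \varepsilon\le\eta,
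\]
and put $\Delta=z-z_*(a,\hat U)$.

(i) If $|\Delta(y')|\le\sigma$, then $|\Delta(y)|\le C\eta+Ce^{-c(y'-y)}|\Delta(y')|$ for all $y\le y'$ in $I$.

(ii) If $I$ is a right half-line, exactly one solution has $|\Delta|\le\sigma$ throughout $I$. It satisfies $|\Delta|\le C\eta$ and depends continuously on $a$ and $U$ in the supremum norm.
\end{lemma}

\begin{proof}
The variable $z$ solves a Riccati equation. In reversed time $t=-y$ this reads $\Delta_t=L\Delta+O(|\Delta|^2+\eta)$, where $L$ is the frozen linearization. The eigenvalues of $L$ are $\lambda_i-\lambda_j$, with $\lambda_i$ an exponent of the chosen line or plane and $\lambda_j$ one of the others. They have negative real part. So $L^TG+GL=-1$ has a positive definite solution $G$, smooth in $(a,\hat U)$. For small $\Delta$ and $\eta$,
\[
(\Delta\cdot G\Delta)_t\le-\tfrac12|\Delta|^2+C\eta|\Delta| ,
\]
which gives (i).

The same inequality holds for the difference of two solutions near $z_*$, with $\eta$ in the last term replaced by the distance between their coefficient matrices. This gives uniqueness and continuity in (ii). It also shows that the solutions with $\Delta(y')=0$ converge as $y'\to\infty$, which gives existence.
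\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first solve a linear problem in a trial mean field, and then make the field and the phase consistent by a fixed point argument. We choose small numbers $\nu$, $\eta$ and $h$, in that order. All estimates are uniform along the path. Constants may depend on $\nu$ unless stated otherwise.

Take $\nu<\frac12\min(a^2,V_0-E_g)$, and let $x_1<0<x_2<x_c<x_3$ be the roots of $V=E_g+\nu$. They depend continuously on $\tau$. The function $U_0=V+S-E_g$ satisfies
\[
U_0\ge\nu\ \text{on}\ (-\infty,x_1]\cup[x_2,x_3],\qquad 0\le U_0\le\nu\ \text{on}\ [x_1,x_2],\qquad U_0\le\nu\ \text{on}\ [x_3,\infty).
\]
Take $\eta<\min(\nu/4,\delta/2)$, and also $\eta<E_g$ if $g>0$. Let $\mathcal C$ be the closed convex set of triples $(\tau,e,b)$ with $\tau\in[0,1]$, $|e|\le2\eta$, $b\in C_0(\mathbb R)$ and $\sup|b|\le\eta$. The trial potential is $W=V+S+b$, and the trial chemical potential is $E_g+e$.

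\medskip
\emph{Step 1: the outer solution.} On $[x_3,\infty)$ take $U=U_0+b-e$. Lemma \ref{track}(ii), in case (A) with $\hat U=U_0$, gives a solution $Y_+$ within $O(\eta)$ of the fast direction. We normalize it by $u_+(x_3)=1$. It depends continuously on $(\tau,e,b)$, and it decays exponentially because $\dot u_+/u_+=-\kappa+O(\eta)$.

At $x_3$ put $q=P_+-R_*X_+$, which is $O(\eta)$, and define
\[
R_3=R_*+\frac{qX_+^T+X_+q^T}{|X_+|^2}-\frac{(q\cdot X_+)X_+X_+^T}{|X_+|^4}.
\]
This matrix is symmetric, equals $R_*+O(\eta)$, and is therefore negative definite. It satisfies $R_3X_+=P_+$.

\medskip
\emph{Step 2: the inner solution.} On $(-\infty,x_3]$ consider the quadratic form
\begin{equation}
Q=T+\int W\rho\,dx-h\,X(x_3)\cdot R_3X(x_3),
\end{equation}
with squared norm $\int\rho\,dx$. Its spectrum is discrete, since $V\to\infty$ on the left. Let $E$ be its lowest eigenvalue. A corresponding real eigenfunction solves (\ref{sys}) with $U=W-E$, and satisfies $P=R_3X$ at $x_3$.

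Since $W\ge E_g-\eta$ on this half-line, $E\ge E_g-\eta$. For an upper bound take a fixed smooth $u$ supported near $0$, where $V\le\eta/2$, and take $\theta=hu'/\gamma$. Then $f=0$ and $T=O(h^2)$, so $E\le E_g+2\eta$. In particular $|U-U_0|\le3\eta$.

Lemma \ref{track}(i), in case (B) and started from $R_3$, now gives
\begin{equation}\label{barrier}
P=(R_*+O(\eta))X,\qquad \dot X=(M+O(\eta))X\qquad\text{on }[x_2,x_3],
\end{equation}
with $R_*$ and $M$ evaluated at $U_0(x)$. Thus $X$ does not vanish on this interval.

On the same interval $-J$ is comparable to $|X|^2$, and (\ref{J}) gives $\dot J\ge c|X|^2$. So $-J$ decays exponentially in $y$. If the eigenfunction has norm at most one, then $T\le3\eta$, and Sobolev's inequality in $y$ gives $|X|^2\le C/h$. Therefore
\begin{equation}\label{decay}
|Y(x)|^2\le Ch^{-1}e^{-c(x-x_2)/h}\qquad\text{on }[x_2,x_3].
\end{equation}

\medskip
\emph{Step 3: every such eigenfunction has $u(x_2)\ne0$.} Suppose that $u(x_2)=0$. Scale the solution so that $\theta(x_2)=-1$, and put the origin of $y$ at $x_2$. If $\eta$ is small enough, (\ref{barrier}) gives $Y(0)=(0,-1,0,\kappa_0)+O(\sqrt\nu)$, where $\kappa_0=\sqrt{2a}$ and the constant is independent of $\nu$.

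The frozen solution with $U=0$ and data $(0,-1,0,\kappa_0)$ is
\[
u=(e^{-\kappa_0y}-1)/\kappa_0,\qquad \theta=-e^{-\kappa_0y},\qquad f=0,\qquad m=\kappa_0e^{-\kappa_0y}.
\]
It approaches the fast direction as $y\to-\infty$. Fix a large $\ell$, depending only on the range of $a$. On $[x_1,x_2]$ we have $|U|\le2\nu$, and this interval contains $y=-\ell$ for small $h$. By Gronwall's inequality, the true solution is also close to the fast direction at $y=-\ell$ if $\nu$ is small.

Apply Lemma \ref{track}(i) in case (A), with $\hat U=0$ and with $2\nu$ in place of $\eta$. Its constants here do not depend on $\nu$. The solution stays close to the fast direction all the way to $x_1$, so $J(x_1)<0$ by (\ref{fast}). This contradicts (\ref{wall}). We now fix $\nu$.

It follows that $E$ is simple, because a two-dimensional eigenspace would contain a nonzero function with $u(x_2)=0$. We fix the sign by $u(x_2)>0$. After an affine stretching of $[x_c,x_3]$, the forms $Q$ have a common domain and depend continuously on $(\tau,e,b)$ in the form norm. By simplicity, $E$ and the normalized eigenfunction are continuous on $\mathcal C$. For the eigenfunction this holds in $H^1$, and hence uniformly in $x$.

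\medskip
\emph{Step 4: the rotation.} On $[x_2,x_3]$ introduce the Pr\"ufer angle by $X=|X|(\cos\varphi,-\sin\varphi)$, with $|\varphi(x_2)|<\pi/2$. Let $\varphi_+\in(-\pi/2,\pi/2)$ be the angle of $X_+(x_3)$. Then $\Theta=\varphi(x_3)-\varphi_+$ is continuous on $\mathcal C$. By (\ref{barrier}),
\begin{equation}\label{angle}
\dot\varphi=\sin^2\varphi-s\sin\varphi\cos\varphi+r\cos^2\varphi+O(\eta).
\end{equation}

Put $\omega=\sqrt{(r-a)_+/2}$, and consider first the frozen equation without the error term. If $\omega>0$, the angle increases and gains exactly $\pi$ over each length $\pi/\omega$. If $\omega=0$, the equation has equilibria spaced by $\pi$. In both cases the gain over a length $\Lambda$ differs from $\omega\Lambda$ by at most $\pi$.

Cut the barrier into pieces of length $\Lambda$ in $y$, the last one possibly shorter. On each piece the true and frozen gains differ by at most $C_\Lambda(\eta+h)$, by Gronwall's inequality. We make this less than one. Summing over the pieces gives
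\[
\left|h\Theta-\int_{x_2}^{x_3}\omega\,dx\right|\le\frac{(\pi+1)(x_3-x_2)}{\Lambda}+o(1)\qquad(h\to0).
\]
The integral equals $\Phi_\tau$, since $\nu<a^2$. Taking $\Lambda$ large, and then $\eta$ and $h$ small, we obtain
\begin{equation}\label{phase}
|h\Theta-\Phi_\tau|\le\delta/2\qquad\text{on all of }\mathcal C .
\end{equation}

\medskip
\emph{Step 5: the fixed point.} Extend the inner density continuously past $x_3$ by a multiple of $u_+^2+\varepsilon\theta_+^2$. Normalize the result $\rho$ to total mass one. Let $\chi$ be the nearest-point projection of $\mathbb R$ onto $[-\eta,\eta]$, and $\Pi$ the one onto $[0,1]$. Define
\[
F(\tau,e,b)=\bigl(\Pi(\tau+n\pi-\Theta),\ E-E_g,\ \chi(g\rho-S)\bigr).
\]
This is a continuous map of $\mathcal C$ into itself.

For fixed $h$, the inner solutions are bounded in $H^1$ and have bounded $\int V\rho\,dx$. The outer ones decay uniformly, together with their derivatives. So the functions $\chi(g\rho-S)$ are equicontinuous and tend to zero uniformly at infinity. The image of $F$ is thus relatively compact, and Schauder's theorem gives a fixed point.

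By (\ref{phase}), $\Theta<n\pi$ whenever $\tau=0$, and $\Theta>n\pi$ whenever $\tau=1$. The fixed point therefore has $0<\tau<1$ and $\Theta=n\pi$. Hence $X(x_3)$ is parallel to $X_+(x_3)$. Both solutions satisfy $P=R_3X$ there, so $Y(x_3)$ is a multiple of $Y_+(x_3)$. Since also $e=E-E_g$, they join into one solution of (\ref{sys}) on $\mathbb R$, with $U=W-E$ and density $\rho$.

This solution satisfies (\ref{decay}) for all $x\ge x_2$. By (\ref{angle}), $\dot\varphi>0$ wherever $u=0$. So $u$ has exactly $n$ zeros to the right of $x_2$, which distinguishes the solutions.

If $g=0$, then $b=0$ and $W=V$. In this case $Q$ is positive, so $E>0$ and the proof is complete.

\medskip
\emph{Step 6: for $g>0$ the cut-off $\chi$ is inactive.} Put $\rho_0=S/g$ and $d=h^{2/3}$. Let $v$ be $\sqrt{\rho_0}$ convolved with a nonnegative mollifier of radius $d$. Since $\rho_0$ is Lipschitz,
\[
|v^2-\rho_0|\le Cd,\qquad |v'|\le Cd^{-1/2},\qquad |v''|\le Cd^{-3/2}.
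\]
The first bound holds because $v^2(x)$ lies between the extreme values of $\rho_0$ on $[x-d,x+d]$.

Use the trial function $\alpha(v,hv'/\gamma)$, with $\alpha$ chosen so that its mass equals that of the inner solution. By (\ref{decay}) this mass is exponentially close to one, so $\alpha=1+O(d)$. The density $\rho_v$ and kinetic energy $T_v$ of the trial function satisfy
\[
|\rho_v-\rho_0|\le Cd,\qquad \int U_0\rho_v\,dx\le Cd^3,\qquad T_v\le C\left(\frac{h^2}d+\frac{h^4}{d^3}\right)\le Ch^{4/3}.
\]
The inner solution minimizes $Q$ at its mass, and the boundary term of $Q$ is nonnegative. With all integrals over $x<x_3$, this gives
\[
T+\int U_0\rho+\int b(\rho-\rho_0)\le T_v+\int U_0\rho_v+\int b(\rho_v-\rho_0).
\]
Here $U_0\ge0$. At the fixed point $b(\rho-\rho_0)\ge b^2/g$, while $b(\rho_v-\rho_0)\le b^2/(2g)+g(\rho_v-\rho_0)^2/2$. Hence
\begin{equation}\label{energy}
T+\frac1{2g}\int_{-\infty}^{x_3} b^2\,dx\le Ch^{4/3}.
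\end{equation}

By (\ref{energy}), every interval of length $h$ in $(-\infty,x_3]$ contains a point where $|b|\le Ch^{1/6}<\eta$. At that point $b=g(\rho-\rho_0)$. Across the interval $\rho_0$ changes by $O(h)$, and $\sqrt\rho$ changes by at most
\[
\left(\int(\dot u^2+\varepsilon\dot\theta^2)\,dy\right)^{1/2}\le C(T/h)^{1/2}\le Ch^{1/6}.
\]
Together with (\ref{decay}), this gives $|g\rho-S|\le Ch^{1/6}<\eta$ on $\mathbb R$. Thus $b=g\rho-S$ and $W=V+g\rho$, so the solution satisfies the nonlinear equations exactly. Finally $E\ge E_g-\eta>0$, and all the bounds in (\ref{claims}) have been obtained.
\end{proof}

The upper edge $a=a_c$ of the window is sharp for states near the TF profile. Without interaction, both edges are sharp for low-lying states. Let $H$ denote the Hamiltonian for $g_0=g_1=0$.

\begin{theorem}\label{nogo}
(i) Fix $0\le g<g_c$ and let $a$ range over a compact subset of $(a_c,\infty)$. There is $\eta>0$ such that, for large $\Omega$, no trapped state has both $|E-E_g|\le\eta$ and $\sup|g\rho-S|\le\eta$.

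(ii) For fixed $a>\sqrt{V_0}$ and fixed $E_*$, the operator $H$ has no eigenvalue $E\le E_*$ when $\Omega$ is large.

(iii) For $a<0$ and any $\Omega$, the operator $H$ has no eigenvalue $E<0$.
\end{theorem}

\begin{proof}
(i) The real or imaginary part of such a state is a nonzero real solution of (\ref{sys}), with $U=V+g\rho-E$. Choose $x_1<0$ with $V(x_1)=E_g+a_c^2/2$. On all of $[x_1,\infty)$ we have $U_0\le a_c^2<a^2$. Lemma \ref{track}(ii) therefore gives a decaying solution that stays near the fast direction on this whole half-line. By Levinson's theorem our solution is a multiple of it. So $J(x_1)<0$, contrary to (\ref{wall}).

(ii) Positivity excludes $E\le0$. For $0<E\le E_*$, repeat the argument with $\hat U=V-E$ and with $x_1<0$ defined by $V(x_1)=E$.

(iii) There is no eigenvalue $E\le E_{\min}$, since $V>0$ almost everywhere. For $E_{\min}<E<0$ the four free momenta are real and distinct. By Levinson's theorem no nonzero solution is square integrable.
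\end{proof}

We now return to the protocol of \cite{Qin}, without interaction. Let $V=x^2/2$ for $x\le x_b$, where $0<x_b<x_c$. The initial state $\Psi_0$ is a ground state of the Hamiltonian $H_0$ with the closed trap $x^2/2$, and it evolves under $H$. For a fixed $x_f>x_c$, the escaped fraction is $N^{out}(t)=\int_{x_f}^\infty\rho\,dx$.

\begin{theorem}\label{quench}
(i) For $g\equiv0$, the couplings in Theorem \ref{main} can be chosen distinct for different $n$, and such that at each of them
\[
\sup_{t\ge0}N^{out}(t)\le C\exp(-c\,\Omega^{1/4}),
\]
with $c,C>0$ independent of $\Omega$ and $n$.

(ii) For every fixed $a\notin[0,\sqrt{V_0}]$,
\[
\lim_{\Omega\to\infty}\ \liminf_{t\to\infty}\ \frac1t\int_0^tN^{out}(t')\,dt'=1 .
\]
\end{theorem}

\begin{proof}
(i) In the proof of Theorem \ref{main}, take $\nu$ so small that $x_2<x_b/4$. Let $\Psi$ be the resulting trapped state. Insert into $Q$ a cut-off Gaussian $u=\exp(-x^2/(4h\sqrt a))$, with $f=0$. This gives $E\le h\sqrt a\,(1+o(1))$.

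Next, $\gamma^2/a+\varepsilon\le1/a$. So the Cauchy-Schwarz inequality gives $a|\gamma\theta+\varepsilon f|^2\le a|\theta|^2+\varepsilon|f|^2$, and therefore
\[
T\ge\int\left(ah^2|u'|^2+a|\theta|^2\right)dx .
\]
In the components $(u,\sqrt\varepsilon\,\theta)$ this implies $H_0\ge(ah^2p^2+x^2/2)\oplus(a/\varepsilon)$. By the min-max principle, the second eigenvalue of $H_0$ is at least $\frac32h\sqrt{2a}$ for small $h$. It thus exceeds $E$ by at least $h\sqrt a$.

Let $\zeta$ be a smooth cut-off equal to one for $x\le x_b/2$ and to zero for $x\ge x_b$. By (\ref{decay}), both $(1-\zeta)\Psi$ and $(H_0-E)\zeta\Psi=[H_0,\zeta]\Psi$ have norm $O(e^{-c/h})$. The gap just found then gives $\|\Psi_0-\Psi\|=O(e^{-c/h})$, for a suitable phase of $\Psi_0$ and a smaller $c$. The evolution is unitary and $\Psi$ is stationary, so for all $t$
\[
\sqrt{N^{out}(t)}\le\|\Psi_0-\Psi\|+\|\mathbf 1_{x>x_f}\Psi\|=O(e^{-c/h}).
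\]

Two such states at the same coupling are both close to multiples of $\Psi_0$, so they are not orthogonal. They then have the same energy, are proportional by Levinson's theorem, and have the same $n$.

(ii) Put $\xi=\sqrt{(-a)_+}$. Take the trial function $u=v(x)\cos(\xi x/h)$ with $f=0$, where $v$ is smooth and supported in an arbitrarily small neighbourhood of $0$. Its kinetic energy per particle tends to $\xi^4+2a\xi^2$, which is also the limit of $E_{\min}$. So the ground state energy of $H_0$ is $E_{\min}+o(1)$.

Since $V\le Cx^2$, the nonnegative operator $H-E_{\min}$ has expectation $o(1)$ in $\Psi_0$. By Theorem \ref{nogo}, its eigenvalues are bounded below by a positive constant. Hence the weight of $\Psi_0$ in the point spectrum of $H$ tends to zero.

The operator $\mathbf 1_{x<x_f}(H+i)^{-1}$ is compact. By the RAGE theorem \cite{RS}, the time average of $\|\mathbf 1_{x<x_f}e^{-itH}\phi\|^2$ then tends to zero for every $\phi$ in the continuous subspace of $H$. This proves the claim.
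\end{proof}

For the trap of \cite{Qin}, $V_0=1.57$, $x_b=1.5$, $x_c=2$, and the Gaussian width is $0.87$. The defining integrals give $g_c\approx3.7$ and $\Phi(0,0)\approx2.3$. By (\ref{count}) and Theorem \ref{quench}, the non-interacting escape is then cancelled at no fewer than $1.2\,\Omega^{1/4}$ couplings for large $\Omega$. These couplings all lie on the single minimum side of the transition. The interacting simulations of \cite{Qin} used $g=9.5>g_c$, for which the TF cloud does not fit below the barrier top. The large loss seen there is thus consistent with exact cancellation for every $g<g_c$.

\section{Summary}\label{sec:summary}

SO coupling can cancel the tunnelling escape of a condensate exactly, with no shaping of the trap. This holds for every single-barrier well and every repulsive interaction below the TF capacity $g_c$. At large Rabi frequency there are at least of order $\Omega^{1/4}$ trapped states, and their couplings fill the window (\ref{window}). They can be reached by tuning either the lasers or the atom number. Without interaction, a suddenly opened trap at these couplings keeps all but an exponentially small fraction of its atoms for all time. Outside the window it eventually loses almost all of them.

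The results concern the one-dimensional mean-field model at sufficiently large $\Omega$. We have not made the threshold explicit, so we claim no exact zero at the value $\Omega=8$ used in \cite{Qin}. The phase estimate in (\ref{claims}) does not locate an individual coupling to within the spacing between neighbours. We have also not proved dynamical stability of the interacting states, which would be needed to use them as a lossless closed setting of the matter wave switch proposed in \cite{Qin}.

\end{document}
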